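\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\eps{\varepsilon}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ima}{\mathrm{Im}}

\begin{document}

\title[Decomposable topological bundles of rank three on $\P^4$]
{Decomposable topological bundles of rank three on $\P^4$ are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algebraizability of complex topological vector bundles of rank $3$ on $\P^4(\C)$. We prove that such a bundle is algebraic whenever its Chern polynomial is reducible, for instance when its Euler class vanishes. In particular, every topological bundle of rank $2$ on $\P^4(\C)$ becomes algebraic after adding an arbitrary line bundle. The algebraic structures are explicit and indecomposable.
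\end{abstract}

\maketitle

\section{Introduction}

Deciding which complex topological vector bundles on $\P^n(\C)$ are algebraic is a problem that goes back to Schwarzenberger (see \cite{Hartshorne}, \cite[I, \S6]{OSS} and the recent survey \cite{ABH}). All of them are when $n\leq 3$, by work of Schwarzenberger \cite{Schwarzenberger}, Horrocks \cite{Horrocks1}, Atiyah and Rees \cite{AR}, and Vogelaar \cite{Vogelaar}. The problem is open on $\P^4(\C)$ in ranks $2$ and $3$, where algebraic bundles are difficult to construct.

In this article, we solve it for the bundles of rank $3$ whose Chern polynomial is reducible. This includes all those that are topologically decomposable. We do not solve it for the other bundles of rank $3$ (see \S\ref{parremaining}).

\subsection{Algebraizable bundles}

We identify the Chern classes of a vector bundle on a projective space with integers. The \textit{Chern polynomial} of a bundle $E$ of rank $3$ is
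$$P_E(x):=x^3+c_1(E)x^2+c_2(E)x+c_3(E),$$
so that $P_E(j)=c_3(E(j))$. It is reducible over $\Q$ if and only if the Euler class of some twist of $E$ vanishes. A topological bundle is \textit{algebraizable} if it underlies an algebraic vector bundle.

\begin{thm}[Theorem \ref{thalg}]
\label{th1}
Let $E$ be a complex topological vector bundle of rank $3$ on $\P^4(\C)$. If $P_E$ is reducible over $\Q$, then $E$ is algebraizable.
\end{thm}

This has the following consequence for bundles of rank $2$.

\begin{thm}[Corollary \ref{corrank2}]
\label{th2}
For every complex topological vector bundle $G$ of rank $2$ on $\P^4(\C)$ and every $j\in\Z$, the bundle $G\oplus\cO(j)$ is algebraizable.
\end{thm}

No inequality is imposed on the Chern classes in these statements, and the bundles need not be pulled back by an endomorphism of $\P^4$. Thus, any obstruction to algebraizing bundles of rank $2$ on $\P^4(\C)$ must disappear when a single trivial line bundle is added.

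\subsection{Prescribing the Chern classes}

Topological bundles of rank $3$ on $\P^4(\C)$ are determined by their Chern classes (see Lemma \ref{lemtop}). Our task is therefore to construct algebraic bundles with given Chern classes. Our main theorem shows that the congruences forced by the Riemann--Roch theorem are the only constraint when $c_3=0$.

\begin{thm}[Theorem \ref{thmain}]
\label{th3}
Fix $c_1,c_2\in\Z$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some topological bundle of rank $3$ on $\P^4(\C)$ has Chern classes $(c_1,c_2,0)$.
\item The integer $c_1^2-4c_2$ is a square modulo $48$.
\item Some algebraic bundle of rank $3$ on $\P^4_\C$ has Chern classes $(c_1,c_2,0)$.
\item The indecomposable algebraic bundles of rank $3$ on $\P^4_\C$ with Chern classes $(c_1,c_2,0)$ form an unbounded set.
\end{enumerate}
\end{thm}

\subsection{Degenerating a symplectic form}

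Our construction modifies the one that Horrocks used to produce bundles of rank $3$ on $\P^5$ (see \cite{Horrocks2}, and \cite{AO} for a detailed study). Horrocks starts from a null correlation bundle $W$ of rank $4$. The symplectic form of $W$ splits off a line bundle from $\Lambda^2W$. Two more line bundles are then removed by means of a $3$-form. The resulting bundles satisfy $c_1=c_3=0$ after a twist.

In Section \ref{secmonad}, we let the symplectic form degenerate along a hypersurface of any degree $k\geq 0$. It need no longer split off a line bundle. We show that, on $\P^4$, one nevertheless gets a monad
$$\cO(n-m)\to\Lambda^2W\to\cO(n)\oplus\cO(m),$$
and hence a vector bundle of rank $3$.

In Section \ref{secproperties}, we study this bundle by restricting it to a hyperplane. One of its twists has $c_1=k$ and $c_3=0$, and its discriminant $c_1^2-4c_2$ is the value of an indefinite ternary quadratic form at the degrees of the data. In Section \ref{secapplications}, we rewrite this form as $y^2-24pr$. It is then easy to see that it takes all the values allowed by topology.

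\subsection{A comparison with other constructions}

Other bundles of rank $3$ on $\P^4_\C$ are due, among others, to Tango \cite{Tango}, to Sasakura (see \cite{ADS}), and to Mohan Kumar, Peterson and Rao \cite{KPR}. Further examples are obtained by pulling these back by finite morphisms, or by adding a line bundle to the Horrocks--Mumford bundle \cite{HM}. These constructions realize particular families of Chern classes.

When $k=0$, our bundles are pull-backs of those of \cite{Horrocks2,AO}, and we claim no novelty for the existence statement of Theorem \ref{th3} when $c_1=0$. The degenerate form is what gives access to every other value of $c_1$. To our knowledge, the set of Chern classes $(c_1,c_2,0)$ of algebraic bundles of rank $3$ on $\P^4_\C$ had not been determined for any $c_1\neq 0$.

Motivic homotopy theory provides another approach to algebraizability (see \cite{AFH,ABH}). It produces bundles on an affine replacement of $\P^n$, which need not descend to $\P^n$. We make no use of it.

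\subsection{The remaining cases}
\label{parremaining}

Most topological bundles of rank $3$ on $\P^4(\C)$ have an irreducible Chern polynomial. Our construction cannot reach them, because our bundles split off a line bundle on a hyperplane. The next question remains open.

\begin{quest}
Is every topological bundle of rank $3$ on $\P^4(\C)$ algebraizable?
\end{quest}

Being indecomposable, our bundles do not give rise to algebraic bundles of rank $2$ on $\P^4$. We also make no claim about their stability.

\begin{quest}
Fix $c_1\in\Z$. Can the bundles of Theorem \ref{th3} (iii) be chosen to be stable when $c_2$ is large enough?
\end{quest}

\section{Generalities and notation}

In this section, we recall the two topological facts that we need.

\subsection{Conventions}

We work over $\C$, and we let $S=\bigoplus_jS_j=\C[x_0,\dots,x_4]$ be the homogeneous coordinate ring of $\P^4$. When we argue at a point of $\P^4$, we fix homogeneous coordinates of it, which trivializes the fibers of all the $\cO(j)$.

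A \textit{monad} is a complex $A\to B\to C$ of vector bundles whose first arrow is injective and whose second arrow is surjective on every fiber. Its cohomology is a vector bundle, whose formation commutes with restriction to subvarieties. A set of vector bundles on $\P^4$ is \textit{bounded} if all its members occur as fibers of one vector bundle on $\P^4\times T$, with $T$ of finite type over $\C$.

We let $\iota_\varphi$ denote contraction with a linear form $\varphi$. It is an antiderivation of the exterior algebra, and $\iota_\varphi(x\wedge y)=\varphi(x)y-\varphi(y)x$.

\subsection{Topological bundles of rank three}

The next lemma is well known (see \cite{Opie} for bundles of rank $n$ on $\P^{n+1}(\C)$ in general).

\begin{lem}
\label{lemtop}
Two complex topological bundles of rank $3$ on $\P^4(\C)$ with the same Chern classes are isomorphic.
\end{lem}

\begin{proof}
The group $K^0(\P^4(\C))$ is torsion-free, so the Chern character is injective on it, and the two bundles are stably isomorphic. They are therefore given by two lifts to $BU(3)$ of one map $\P^4(\C)\to BU$.

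The fiber $U/U(3)$ of $BU(3)\to BU$ has a cell structure whose $10$-skeleton is the suspension of $\P^4(\C)/\P^2(\C)$ (see \cite{James}). This skeleton is a $7$-sphere with a $9$-cell attached. If $z$ is the hyperplane class, then $\mathrm{Sq}^2(z^3)=z^4$, so the attaching map is the nonzero element of $\pi_8(S^7)=\Z/2$. It follows that $U/U(3)$ is $6$-connected, with $\pi_7=\Z$ and $\pi_8=0$. All the groups $H^i(\P^4(\C),\pi_i(U/U(3)))$ thus vanish, and the two lifts are homotopic by obstruction theory.
\end{proof}

\subsection{Schwarzenberger's congruences}

We will use these congruences in the following form.

\begin{lem}
\label{lemSch}
If a topological bundle $E$ of rank $3$ on $\P^4(\C)$ has Chern classes $(c_1,c_2,0)$, then $D:=c_1^2-4c_2$ is a square modulo $48$.
\end{lem}

\begin{proof}
As $K^0(\P^4(\C))$ is generated by the classes of the $\cO(j)$, the Riemann--Roch number $\int\mathrm{ch}(\xi)\mathrm{td}(\P^4)$ is an integer for every $\xi\in K^0(\P^4(\C))$. The Chern roots of $E$ are $0$ and $\rho_\pm:=(c_1\pm\sqrt D)/2$. Taking $\xi=[E(j)]-[\cO(j)]$, we see that
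\begin{equation}
\label{eqRR}
\binom{\rho_++j+4}{4}+\binom{\rho_-+j+4}{4}\in\Z\quad\textrm{ for all }j\in\Z.
\end{equation}

If $c_1$ is even, write $D=4N$. For $j=-(c_1+4)/2$, the number \eqref{eqRR} equals $N(N-1)/12$. Hence $N$ is congruent to $0$ or $1$ modulo $3$, and also modulo $4$. It is therefore a square modulo $12$, and $D$ is a square modulo $48$.

If $c_1$ is odd, then $D\equiv 1\pmod 4$. For $j=-(c_1+5)/2$, the number \eqref{eqRR} equals $(D-1)(D-9)/192$. Hence $D\equiv 1\pmod 8$, and $D$ is congruent to $0$ or $1$ modulo $3$. It is therefore a square modulo $16$ and modulo $3$.
\end{proof}

\section{A monad on \texorpdfstring{$\P^4$}{P4}}
\label{secmonad}

In this section, we associate a bundle of rank $3$ with seven homogeneous forms.

\subsection{The data}
\label{pardata}

Fix positive integers $(a_i,b_i)_{1\leq i\leq 3}$ and an integer $k\geq 0$ such that
\begin{equation}
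\label{eqdegrees}
\begin{gathered}
a_1+b_1=a_2+b_2=a_3+b_3+k=:m,\\
a_1+a_2+a_3=b_1+b_2+b_3=:n.
\end{gathered}
\end{equation}
Note that $2n=3m-k$. Choose forms $f_i\in S_{a_i}$, $g_i\in S_{b_i}$ and $h\in S_k$ such that
\begin{equation}
\label{eqhyp}
f_1,\ g_1,\ f_2,\ g_2,\ hf_3\ \textrm{ and }\ hg_3\ \textrm{ have no common zero on }\P^4.
\end{equation}
An explicit choice will be made in \eqref{eqmonomial}. Set $(h_1,h_2,h_3):=(1,1,h)$.

Define $V:=\bigoplus_i\cO(a_i)$ and $V':=\bigoplus_i\cO(b_i)$, and set $F:=V\oplus V'$. We let $(e_i)$ and $(e'_i)$ be the standard bases of the graded free $S$-modules associated with $V$ and $V'$, and we let $(\eps_i)$ and $(\eps'_i)$ be the dual bases. Consider the alternating form
$$\Omega:=\sum_{i=1}^3h_i\,\eps_i\wedge\eps'_i:\Lambda^2F\to\cO(m).$$
Its rank is $6$ where $h\neq 0$ and $4$ where $h=0$. Both $V$ and $V'$ are isotropic for it.

Set $f:=\sum_if_ie_i$ and $g:=\sum_ig_ie'_i$, and let $v:=f+g\in H^0(\P^4,F)$. The morphism $\varphi:=\Omega(-,v):F\to\cO(m)$ is the sum of
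\begin{equation}
\label{eqphi}
\varphi_V:=\sum_{i=1}^3h_ig_i\,\eps_i\quad\textrm{ and }\quad\varphi_{V'}:=-\sum_{i=1}^3h_if_i\,\eps'_i.
\end{equation}
By \eqref{eqhyp}, neither $v$ nor $\varphi$ vanishes at any point. As $\varphi(v)=0$, we get vector bundles
$$K:=\Ker(\varphi)\quad\textrm{ and }\quad W:=K/\cO v$$
of ranks $5$ and $4$. The bundle $\Lambda^2K$ is the kernel of $\iota_\varphi$ on $\Lambda^2F$. Exterior product with $v$ induces a morphism
$$\kappa:\Lambda^2W\to\Lambda^3F$$
which is injective on every fiber.

\subsection{Three morphisms}

Since $\Omega(x,v)=0$ for all $x\in K$, the form $\Omega$ induces
$$\omega:\Lambda^2W\to\cO(m).$$

Set $\theta:=e_1\wedge e_2\wedge e_3$ and $\theta':=e'_1\wedge e'_2\wedge e'_3$. By the second line of \eqref{eqdegrees}, the sum $\theta+\theta'$ defines a morphism $\cO(n)\to\Lambda^3F$. As $\iota_\varphi\circ\iota_\varphi=0$, its contraction $\iota_\varphi(\theta+\theta')$ takes values in $\Lambda^2K$. It thus induces
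$$s:\cO(n-m)\to\Lambda^2W.$$
Dually, the $3$-form $\tau:=\eps_1\wedge\eps_2\wedge\eps_3+\eps'_1\wedge\eps'_2\wedge\eps'_3$ gives rise to
$$t:=\tau\circ\kappa:\Lambda^2W\to\cO(n).$$

\begin{prop}
\label{propmonad}
The sequence
\begin{equation}
\label{eqmonad}
\cO(n-m)\xrightarrow{\ s\ }\Lambda^2W\xrightarrow{(t,\,\omega)}\cO(n)\oplus\cO(m)
\end{equation}
is a monad. Its cohomology $E$ is a vector bundle of rank $3$ on $\P^4$.
\end{prop}

As $\Lambda^2W$ has rank $6$, this follows from Lemmas \ref{leminj} and \ref{lemsurj} below.

\subsection{Exactness}

\begin{lem}
\label{leminj}
One has $t\circ s=0$ and $\omega\circ s=0$. The morphism $s$ vanishes nowhere.
\end{lem}

\begin{proof}
Since $\iota_\varphi\theta$ and $\iota_\varphi\theta'$ lie in $\Lambda^2V$ and $\Lambda^2V'$, they are killed by $\Omega$, so $\omega\circ s=0$.

Contracting the identities $f\wedge\theta=0$ and $g\wedge\theta'=0$ with $\varphi$ shows that $f\wedge\iota_\varphi\theta=\varphi(f)\theta$ and $g\wedge\iota_\varphi\theta'=\varphi(g)\theta'$. Consequently,
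\begin{equation}
\label{eqkappas}
\kappa\circ s=\varphi(f)\,\theta+g\wedge\iota_\varphi\theta+f\wedge\iota_\varphi\theta'+\varphi(g)\,\theta'.
\end{equation}
The four terms belong to the four summands of $\Lambda^3F=\bigoplus_i\Lambda^{3-i}V\otimes\Lambda^iV'$. Applying $\tau$ yields $t\circ s=\varphi(f)+\varphi(g)=\varphi(v)=0$.

Assume that $s$ vanishes at some point. So does the second term of \eqref{eqkappas}, hence $g=0$ or $\iota_\varphi\theta=0$ there. In both cases $\varphi_V=0$ (see \eqref{eqphi}). The third term shows in the same way that $\varphi_{V'}=0$. This contradicts \eqref{eqhyp}.
\end{proof}

\begin{lem}
\label{lemsurj}
The linear forms $t$ and $\omega$ are independent at every point of $\P^4$.
\end{lem}

\begin{proof}
Assume that $\lambda t+\mu\omega=0$ at some point, with $(\lambda,\mu)\in\C^2\setminus\{0\}$. We show that $\varphi=0$ at this point, which contradicts \eqref{eqhyp}. Exchanging $(V,f)$ and $(V',g)$ only changes the signs of $\Omega$ and $\varphi$. It therefore suffices to prove that $\varphi_V=0$.

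The pull-back of $t$ to $\Lambda^2K$ is the restriction of the $2$-form $A+A'$, where
\begin{align*}
A&:=f_1\,\eps_2\wedge\eps_3-f_2\,\eps_1\wedge\eps_3+f_3\,\eps_1\wedge\eps_2,\\
A'&:=g_1\,\eps'_2\wedge\eps'_3-g_2\,\eps'_1\wedge\eps'_3+g_3\,\eps'_1\wedge\eps'_2.
\end{align*}
The $2$-form $\lambda(A+A')+\mu\Omega$ vanishes on $K=\Ker(\varphi)$, so its exterior product with $\varphi$ is zero. The component of this identity in $\Lambda^2V^\vee\otimes V'^\vee$ reads
\begin{equation}
\label{eqcomponent}
\lambda\,A\otimes\varphi_{V'}+\mu\,B=0,\quad\textrm{ where }\ B:=\sum_{i=1}^3h_i\,(\varphi_V\wedge\eps_i)\otimes\eps'_i.
\end{equation}

Suppose first that $\mu=0$. We use instead the component in $V^\vee\otimes\Lambda^2V'^\vee$, which gives $\varphi_V\otimes A'=0$. Since $A'=0$ implies that $g=0$, we get $\varphi_V=0$ in any case.

Suppose next that $\mu\neq 0$ and $h\neq 0$. If $\varphi_V$ were nonzero, the tensor $B$ would have rank $2$, because so does the linear map $\varphi_V\wedge-:V^\vee\to\Lambda^2V^\vee$. But it has rank at most $1$ by \eqref{eqcomponent}. Hence $\varphi_V=0$.

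Suppose finally that $\mu\neq 0$ and $h=0$. Then $\varphi_V=g_1\eps_1+g_2\eps_2$ and $\varphi_{V'}=-f_1\eps'_1-f_2\eps'_2$, and
$$B=(\eps_1\wedge\eps_2)\otimes(g_1\eps'_2-g_2\eps'_1).$$
The terms of \eqref{eqcomponent} that involve $\eps_3$ show that $\lambda f_1\varphi_{V'}=\lambda f_2\varphi_{V'}=0$. As $\varphi_{V'}$ vanishes when $f_1=f_2=0$, we deduce that $\lambda\varphi_{V'}=0$. It now follows from \eqref{eqcomponent} that $B=0$. Hence $g_1=g_2=0$, and $\varphi_V=0$.
\end{proof}

\begin{rem}
We only used the ambient variety through \eqref{eqhyp}. When $k=0$, this condition can be met on $\P^5$, and one recovers the bundles of \cite{Horrocks2,AO}. When $k>0$, it cannot, because the five forms $f_1$, $g_1$, $f_2$, $g_2$ and $h$ have a common zero on $\P^5$.
\end{rem}

\section{Properties of the bundle \texorpdfstring{$E$}{E}}
\label{secproperties}

In this section, we fix degrees as in \eqref{eqdegrees} and we choose
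\begin{equation}
\label{eqmonomial}
(f_1,g_1,f_2,g_2):=(x_0^{a_1},x_1^{b_1},x_2^{a_2},x_3^{b_2})\quad\textrm{ and }\quad(f_3,g_3,h):=(x_4^{a_3},x_4^{b_3},x_4^k).
\end{equation}
Condition \eqref{eqhyp} holds. We let $E$ be the bundle of Proposition \ref{propmonad}, and we set
$$l:=a_3+b_3=m-k.$$

\subsection{Restriction to a hyperplane}

Let $H\subset\P^4$ be the hyperplane $\{x_4=0\}$. Write $F|_H=F_0\oplus F_1$, where $F_0$ is spanned by $e_1,e'_1,e_2,e'_2$ and $F_1$ is spanned by $e_3,e'_3$. The forms $f_3$ and $g_3$ vanish on $H$. Hence $v|_H$ is a section of $F_0$, and $\varphi|_H$ kills $F_1$. It follows that $W|_H=M\oplus F_1$, where $M$ is the bundle of rank $2$ defined by the monad
\begin{equation}
\label{eqM}
\cO_H\xrightarrow{\ v\ }F_0\xrightarrow{\ \varphi\ }\cO_H(m).
\end{equation}
We get a decomposition
\begin{equation}
\label{eqdecomposition}
\Lambda^2W|_H=\Lambda^2M\oplus(M\otimes F_1)\oplus\Lambda^2F_1,\quad\textrm{ with }\ \Lambda^2F_1=\cO_H(l).
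\end{equation}

\begin{prop}
\label{proprestriction}
There is an isomorphism $E|_H\simeq G\oplus\cO_H(l)$, where $G$ is the cohomology of a monad
\begin{equation}
\label{eqG}
\cO_H(n-m)\to M(a_3)\oplus M(b_3)\to\cO_H(n).
\end{equation}
The projection $\pi:E|_H\to\cO_H(l)$ is induced by the projection of \eqref{eqdecomposition} onto $\Lambda^2F_1$.
\end{prop}

\begin{proof}
On $H$, one has
$$\iota_\varphi(\theta+\theta')=(g_1e_2-g_2e_1)\wedge e_3-(f_1e'_2-f_2e'_1)\wedge e'_3,$$
so $s$ takes values in $M\otimes F_1$. Each term of $\tau$ involves exactly one of $\eps_3$ and $\eps'_3$. As $v|_H$ lies in $F_0$, the form $t$ vanishes on $\Lambda^2M$ and on $\Lambda^2F_1$. The subbundles $F_0$ and $F_1$ are orthogonal for $\Omega$, so $\omega$ vanishes on $M\otimes F_1$. Finally, the form $\Omega$ is nondegenerate on $F_0$, so $\omega$ restricts to an isomorphism $\Lambda^2M\to\cO_H(m)$.

The restriction of \eqref{eqmonad} to $H$ is thus the direct sum of a monad \eqref{eqG} and of the surjection $\omega:\Lambda^2M\oplus\Lambda^2F_1\to\cO_H(m)$. The kernel of the latter projects isomorphically onto $\Lambda^2F_1$.
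\end{proof}

\subsection{Chern classes}

\begin{prop}
\label{propChern}
The Chern classes of $\cE:=E(-l)$ satisfy $c_1=k$, $c_3=0$ and
\begin{equation}
\label{eqdisc}
c_1^2-4c_2=2\sum_{i=1}^3(a_i-b_i)^2-3m^2.
\end{equation}
\end{prop}

\begin{proof}
The integers $c_1$, $c_2$ and $c_3$ may be computed on $H\simeq\P^3$, where $\cE$ restricts to $G(-l)\oplus\cO_H$. In particular, one has $c_3=0$. Since $n-l=(m+k)/2$, the monad \eqref{eqG} shows that
\begin{equation}
\label{eqKclass}
[G(-l)]=[M(-a_3)]+[M(-b_3)]-[\cO_H(\tfrac{k-m}{2})]-[\cO_H(\tfrac{k+m}{2})]
\end{equation}
in the Grothendieck group of $H$. We evaluate the additive invariants $c_1$ and $q:=c_1^2-2c_2=2\,\mathrm{ch}_2$ on this identity.

Set $d_i:=a_i-b_i$. By \eqref{eqM}, one has $c_1(M)=m$ and
$$q(M)=a_1^2+b_1^2+a_2^2+b_2^2-m^2=\tfrac12(d_1^2+d_2^2).$$
Moreover, $q(M(-j))=q(M)-2jm+2j^2$ for all $j\in\Z$. It follows from \eqref{eqKclass} that $c_1(\cE)=2m-2l-k=k$. Using $2(a_3^2+b_3^2)=l^2+d_3^2$ and $l^2-2lm=k^2-m^2$, we also get
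$$q(\cE)=d_1^2+d_2^2-2lm+l^2+d_3^2-\tfrac12(k^2+m^2)=\sum_{i=1}^3d_i^2+\tfrac12k^2-\tfrac32m^2.$$
Formula \eqref{eqdisc} follows, because $c_1^2-4c_2=2q-c_1^2$.
\end{proof}

\subsection{Cohomology}

The next lemma describes the sections of the twists of $\Lambda^2W$.

\begin{lem}
\label{lemsections}
Fix $j\in\Z$ and $\xi\in H^0(\P^4,(\Lambda^2W)(j))$. There exist $\beta\in H^0(\P^4,(\Lambda^2F)(j))$ and $c\in S_{m+j}$ such that
$$\kappa(\xi)=v\wedge\beta,\qquad\iota_\varphi\beta=c\,v\qquad\textrm{and}\qquad\omega(\xi)=\Omega(\beta)-c.$$
If $u$ is a vector in a fiber of $F$ with $\varphi(u)=1$, then $\beta-c\,u\wedge v$ lies in the corresponding fiber of $\Lambda^2K$, where it lifts $\xi$.
\end{lem}

\begin{proof}
The entries of $v$ generate an ideal of depth $5$ in $S$. The Koszul complex $(\bigoplus_iH^0(\P^4,(\Lambda^\bullet F)(i)),\,v\wedge-)$ is therefore exact in degrees at most $4$ (see \cite[Theorem 17.4]{Eisenbud}). As $v\wedge\kappa(\xi)=0$, one can write $\kappa(\xi)=v\wedge\beta$. Since $\kappa(\xi)$ takes values in $\Lambda^3K$, one has
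$$0=\iota_\varphi(v\wedge\beta)=-v\wedge\iota_\varphi\beta.$$
Using exactness again, we get $\iota_\varphi\beta=c\,v$ for some form $c$.

Choose $u$ as in the statement. Then $\iota_\varphi(u\wedge v)=v$, so $\beta-c\,u\wedge v$ lies in $\Lambda^2K$. It lifts $\xi$ because $\kappa$ is injective on fibers. As $\Omega(u,v)=\varphi(u)=1$, we deduce that $\omega(\xi)=\Omega(\beta)-c$.
\end{proof}

\begin{prop}
\label{propH1}
The group $H^1(\P^4,E(-n))$ is nonzero.
\end{prop}

\begin{proof}
Fix $\xi\in H^0(\P^4,(\Lambda^2W)(-n))$. By Lemma \ref{lemsections}, the constant $t(\xi)=\tau(v\wedge\beta)$ belongs to the ideal generated by the $f_i$ and the $g_i$. These forms have positive degree, so $t(\xi)=0$. After twisting by $\cO(-n)$, the second arrow of \eqref{eqmonad} is thus not surjective on global sections. Its kernel $N$ therefore satisfies $H^1(\P^4,N(-n))\neq 0$. This group is isomorphic to $H^1(\P^4,E(-n))$, because $E=N/\Ima(s)$ and because line bundles on $\P^4$ have no $H^1$ and no $H^2$.
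\end{proof}

\subsection{Indecomposability}

We now check that the splitting of Proposition \ref{proprestriction} does not extend to $\P^4$.

\begin{prop}
\label{propindec}
The bundle $E$ is indecomposable.
\end{prop}

\begin{proof}
By Proposition \ref{propH1}, the bundle $E$ is not a sum of line bundles. Neither is $E|_H$, by a theorem of Horrocks (see \cite[I, Theorem 2.3.2]{OSS}). The bundle $G$ of rank $2$ is therefore indecomposable.

Assume that $E$ is decomposable, so it has a direct summand $\cO(j)$. The identity of $\cO_H(j)$ is then the sum of a scalar that factors through $G$ and of a scalar that factors through $\cO_H(l)$. The first one vanishes because $G$ is indecomposable. It follows that $j=l$, and that the inclusion of the summand is a section of $E(-l)$ whose image by $\pi$ is a nonzero constant. As $H^1(\P^4,\cO(n-m-l))=0$, this section lifts to $\xi\in H^0(\P^4,(\Lambda^2W)(-l))$ with $\omega(\xi)=0$.

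Let $\beta$ and $c$ be as in Lemma \ref{lemsections}, and let $\beta_i$ be the coefficient of $e_i\wedge e'_i$ in $\beta$. The forms $\beta_1$, $\beta_2$ and $c$ have degree $k$, and $\beta_3$ is a constant. At a point of $H$, one may choose the vector $u$ of Lemma \ref{lemsections} in $F_0$. This shows that $\beta_3$ is the component of $\xi|_H$ in $\Lambda^2F_1$, hence that $\beta_3\neq 0$.

Set $o:=(0,0,0,0,1)$. Comparing the coefficients of $e'_3$ in $\iota_\varphi\beta=c\,v$ at the point $o$ yields $c(o)=\beta_3$. Comparing the coefficients of $e'_1$ shows that
$$g_1(\beta_1-c)\in(f_2,g_2,hf_3,hg_3)\subset(x_2,x_3,x_4^{k+1}).$$
As $g_1=x_1^{b_1}$ is a nonzerodivisor modulo the last ideal, the form $\beta_1-c$ belongs to it. Since this form has degree $k$, it belongs to $(x_2,x_3)$, so $\beta_1(o)=c(o)$. In the same way, one has $\beta_2(o)=c(o)$. We conclude that
$$0=\omega(\xi)(o)=\beta_1(o)+\beta_2(o)+\beta_3-c(o)=2\beta_3,$$
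which is absurd.
\end{proof}

\section{Applications}
\label{secapplications}

\subsection{Choosing the degrees}

It remains to determine the values taken by \eqref{eqdisc}.

\begin{lem}
\label{lemarith}
Fix $k\geq 0$. Let $D\in\Z$ be a square modulo $48$ with $D\equiv k\pmod 2$. There exist positive integers $(a_i,b_i)_{1\leq i\leq 3}$ satisfying \eqref{eqdegrees}, with $m$ arbitrarily large, such that
$$2\sum_{i=1}^3(a_i-b_i)^2-3m^2=D.$$
\end{lem}

\begin{proof}
Infinitely many primes divide a value of the polynomial $x^2-D$ at an integer. We may thus choose a prime $\ell>\max(3,k)$ modulo which $D$ is a square. Set $p:=\ell$ if $k$ is odd and $p:=2\ell$ if $k$ is even. By the Chinese remainder theorem, the integer $D$ is a square modulo $48\ell$, hence modulo $24p$. We can therefore write
$$D=y^2-24pr$$
with $y$ and $r$ positive and $y$ arbitrarily large. The integers $y$, $p$ and $k$ have the same parity, and $p>k$. The formulas
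\begin{equation}
\label{eqchoice}
\begin{aligned}
a_1&:=3r+y+2p,&\qquad b_1&:=r,\\
a_2&:=3r+\tfrac12(y+p),&\qquad b_2&:=r+\tfrac12(y+3p),\\
a_3&:=\tfrac12(p-k),&\qquad b_3&:=4r+y+\tfrac12(3p-k)
\end{aligned}
\end{equation}
thus define positive integers. They satisfy \eqref{eqdegrees} with $m=4r+y+2p$ and $n=(3m-k)/2$. The differences $a_i-b_i$ are $2r+y+2p$, $2r-p$ and $-(4r+y+p)$. The lemma now follows from the identity
$$2\big((2r+y+2p)^2+(2r-p)^2+(4r+y+p)^2\big)-3(4r+y+2p)^2=y^2-24pr.\qedhere$$
\end{proof}

\begin{rem}
For $k=1$ and $(y,p,r)=(7,3,1)$, the formulas \eqref{eqchoice} give $(a_1,a_2,a_3)=(16,8,1)$ and $(b_1,b_2,b_3)=(1,9,15)$. The monad \eqref{eqmonad} is $\cO(8)\to\Lambda^2W\to\cO(25)\oplus\cO(17)$, and the bundle $E(-16)$ has Chern classes $(1,6,0)$.
\end{rem}

\subsection{Bundles with vanishing Euler class}

We can now prove our main result.

\begin{thm}
\label{thmain}
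For all $c_1,c_2\in\Z$, the assertions (i) to (iv) of Theorem \ref{th3} are equivalent.
\end{thm}

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) are clear, and (i)$\Rightarrow$(ii) is Lemma \ref{lemSch}.

Assume (ii). Dualizing changes $(c_1,c_2,0)$ into $(-c_1,c_2,0)$, and preserves indecomposability and boundedness. We may thus suppose that $c_1\geq 0$. Apply Lemma \ref{lemarith} with $k=c_1$ and $D=c_1^2-4c_2$. For each resulting choice of degrees, the bundle $\cE=E(-l)$ of Section \ref{secproperties} has Chern classes $(c_1,c_2,0)$ by Proposition \ref{propChern}. It is indecomposable by Proposition \ref{propindec}. In addition, Proposition \ref{propH1} shows that
\begin{equation}
\label{eqnonvanishing}
H^1\big(\P^4,\cE(-\tfrac{m+k}{2})\big)\neq 0.
\end{equation}

In a bounded set of vector bundles $\cE$, the groups $H^1(\P^4,\cE(-j))\simeq H^3(\P^4,\cE^\vee(j-5))^\vee$ vanish for all $j$ larger than some bound independent of $\cE$, by Serre's vanishing theorem in families. As $m$ is arbitrarily large in \eqref{eqnonvanishing}, our bundles form an unbounded set. This proves (iv).
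\end{proof}

\subsection{Algebraizing topological bundles}

\begin{thm}
\label{thalg}
Let $E$ be a complex topological vector bundle of rank $3$ on $\P^4(\C)$ whose Chern polynomial is reducible over $\Q$. Then $E$ underlies infinitely many pairwise nonisomorphic indecomposable algebraic vector bundles.
\end{thm}

\begin{proof}
The monic cubic $P_E\in\Z[x]$ has an integral root $j$, so $c_3(E(j))=0$. By Theorem \ref{thmain}, infinitely many indecomposable algebraic bundles of rank $3$ have the same Chern classes as $E(j)$. By Lemma \ref{lemtop}, their twists by $\cO(-j)$ are topologically isomorphic to $E$.
\end{proof}

\begin{cor}
\label{corrank2}
If $G$ is a complex topological vector bundle of rank $2$ on $\P^4(\C)$, then $G\oplus\cO(j)$ is algebraizable for all $j\in\Z$.
\end{cor}

\begin{proof}
The Chern polynomial of $G\oplus\cO(j)$ is divisible by $x+j$.
\end{proof}

\begin{thebibliography}{KPR02}

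\bibitem[ADS98]{ADS}
H.~Abo, W.~Decker and N.~Sasakura, \emph{An elliptic conic bundle in $\P^4$ arising from a stable rank-$3$ vector bundle}, Math. Z. \textbf{229} (1998), 725--741.

\bibitem[AO95]{AO}
V.~Ancona and G.~Ottaviani, \emph{The Horrocks bundles of rank three on $\P^5$}, J. Reine Angew. Math. \textbf{460} (1995), 69--92.

\bibitem[ABH26]{ABH}
A.~Asok, T.~Bachmann and M.~J.~Hopkins, \emph{Algebraic vs. analytic: a survey}, arXiv:2607.26190.

\bibitem[AFH20]{AFH}
A.~Asok, J.~Fasel and M.~J.~Hopkins, \emph{Algebraic vector bundles and $p$-local $\mathbb A^1$-homotopy theory}, arXiv:2008.03363.

\bibitem[AR76]{AR}
M.~F.~Atiyah and E.~Rees, \emph{Vector bundles on projective $3$-space}, Invent. Math. \textbf{35} (1976), 131--153.

\bibitem[Eis95]{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol. 150, Springer, 1995.

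\bibitem[Har79]{Hartshorne}
R.~Hartshorne, \emph{Algebraic vector bundles on projective spaces: a problem list}, Topology \textbf{18} (1979), 117--128.

\bibitem[Hor68]{Horrocks1}
G.~Horrocks, \emph{A construction for locally free sheaves}, Topology \textbf{7} (1968), 117--120.

\bibitem[Hor78]{Horrocks2}
G.~Horrocks, \emph{Examples of rank three vector bundles on five-dimensional projective space}, J. London Math. Soc. (2) \textbf{18} (1978), 15--27.

\bibitem[HM73]{HM}
G.~Horrocks and D.~Mumford, \emph{A rank $2$ vector bundle on $\P^4$ with $15{,}000$ symmetries}, Topology \textbf{12} (1973), 63--81.

\bibitem[Jam76]{James}
I.~M.~James, \emph{The topology of Stiefel manifolds}, London Math. Soc. Lecture Note Series, vol. 24, Cambridge University Press, 1976.

\bibitem[KPR02]{KPR}
N.~Mohan Kumar, C.~Peterson and A.~P.~Rao, \emph{Construction of low rank vector bundles on $\P^4$ and $\P^5$}, J. Algebraic Geom. \textbf{11} (2002), 203--217.

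\bibitem[OSS80]{OSS}
C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Progress in Mathematics, vol. 3, Birkh\"auser, 1980.

\bibitem[Opi24]{Opie}
M.~P.~Opie, \emph{Enumerating complex rank $n$ vector bundles on $\C P^{n+1}$}, arXiv:2410.23520.

\bibitem[Sch61]{Schwarzenberger}
R.~L.~E.~Schwarzenberger, \emph{Vector bundles on algebraic surfaces}, Proc. London Math. Soc. (3) \textbf{11} (1961), 601--622.

\bibitem[Tan76]{Tango}
H.~Tango, \emph{An example of indecomposable vector bundle of rank $n-1$ on $\P^n$}, J. Math. Kyoto Univ. \textbf{16} (1976), 137--141.

\bibitem[Vog78]{Vogelaar}
J.~A.~Vogelaar, \emph{Constructing vector bundles from codimension-two subvarieties}, Ph.D. thesis, Leiden, 1978.

\end{thebibliography}

\end{document}
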